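\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bd}{\boldsymbol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The threshold for triangular bubbling]{A short proof of the dimensional threshold for triangular bubbling in an almost critical problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions of $-\Delta u=|u|^{2^*-2-\varepsilon}u$ in the unit ball of $\mathbb R^N$, with zero boundary values, having a positive bubble at the centre and three negative bubbles at the vertices of an equilateral triangle. Rago, Vaira and Wu proved that the associated reduced energy has exactly two critical points, both nondegenerate, if $N\geq13$, and none if $3\leq N\leq12$. We give a shorter proof of their theorem. The critical radii are the zeros of an explicit function $Q(\rho)$. One identity, obtained by completing a square, gives all the signs of $Q$ that are needed, with no separate argument for $N=3$. The number of zeros and their simplicity follow from the convexity of $Q$ in the variable $\rho^{N-2}$ on the relevant interval.
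\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the blow-up, as $\e\to0^+$, of nodal solutions of
\begin{equation}\label{pb}
\begin{cases}
-\Delta u=|u|^{2^*-2-\e}u & \text{in }\mathcal B,\\
u=0 & \text{on }\partial\mathcal B.
\end{cases}
\end{equation}
Here $\mathcal B$ is the open unit ball of $\R^N$, $N\geq3$, and $2^*=\frac{2N}{N-2}$.

For $\e=0$ the only solution is $u=0$ \cite{Po}. As $\e\to0^+$, positive solutions of least energy concentrate at one point \cite{H,R}, and in a convex domain positive solutions cannot concentrate at several points \cite{GrTa}. Bubbles of both signs allow more configurations. These are found through the critical points of a reduced energy built from the Green function \cite{BLR,BMP,BDP2}.

Bartsch, D'Aprile and Pistoia \cite{BDP} obtained, in every dimension, two solutions of \eqref{pb} with a positive central bubble and two antipodal negative ones. The reduced energy for three negative bubbles was studied by Bartsch and Guo \cite{BG}, for the equation with a small Hardy term. They found two critical points for large $N$ and left the optimal dimension open. Rago, Vaira and Wu \cite{RVW} determined this dimension and the exact number of critical points. For the same configuration in the Brezis--Nirenberg problem, see \cite{PRV}. Our purpose is to simplify the proof of the main theorem of \cite{RVW}.

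The statement uses the following notation, made precise in Sections~\ref{sec:setting} and~\ref{sec:onedim}. A point $p=(d_0,d_1,\rho)$ of $\mathcal M:=(0,+\infty)^2\times(0,1)$ determines the approximate solution
\begin{equation}\label{ansatz}
\mathcal V_\e(p):=P\mathcal U_{\delta_0,0}-\sum_{j=1}^3P\mathcal U_{\delta_1,\xi_j(\rho)},\qquad \delta_i^{N-2}=\mathtt d_N\,\e\,d_i^2,
\end{equation}
where the points $\xi_j(\rho)$ form an equilateral triangle of radius $\rho$. The space $\mathcal H\subset H^1_0(\mathcal B)$ consists of the functions with the symmetries of this triangle, and $\mathcal K_p^\perp$ is the orthogonal complement in $\mathcal H$ of the three derivatives of $\mathcal V_\e$ with respect to $p$. The reduced function $\Psi$ is given in \eqref{Psi}, $\rho_0$ is the unique zero of the function $A$ in \eqref{A}, and $\bd d=(\bd d_0,\bd d_1)$ is given in \eqref{d}.

\begin{theorem}[{\cite[Theorem 1.1]{RVW}}]\label{thm:main}\leavevmode
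\begin{enumerate}[label=(\roman*)]
\item \emph{(Existence)} For $N\geq13$, the critical points of $\Psi$ in $\mathcal M$ are precisely two points $p^*=(\bd d(\rho^*),\rho^*)$ and $p^{**}=(\bd d(\rho^{**}),\rho^{**})$, where
\begin{equation}\label{radii}
\rho_0<\rho^*<\frac{11}{20}<\rho^{**}<\frac1{\sqrt3}.
\end{equation}
Both are nondegenerate, $p^*$ has Morse index $1$, and $p^{**}$ is a strict local minimum. For all small $\e>0$, problem \eqref{pb} has two distinct sign-changing solutions
\[
u_\e^{(i)}=\mathcal V_\e(p_\e^{(i)})+\phi_\e^{(i)}\in\mathcal H,\qquad i=1,2,
\]
with $p_\e^{(1)}\to p^*$, $p_\e^{(2)}\to p^{**}$ and $\|\phi_\e^{(i)}\|\to0$ as $\e\to0$.
\item \emph{(Nonexistence)} For $3\leq N\leq12$, the gradient of $\Psi$ never vanishes in $\mathcal M$. Moreover, \eqref{pb} admits no solutions $\mathcal V_\e(p_\e)+\phi_\e\in\mathcal H$ with $\phi_\e\in\mathcal K_{p_\e}^\perp$, $\|\phi_\e\|\to0$ and $p_\e\to p\in\mathcal M$ as $\e\to0$.
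\end{enumerate}
\end{theorem}

Let us compare the two proofs. Both reduce the theorem to the study of the zeros of $Q=T^2+2\beta T-A$, where $A$, $\beta$ and $T$ are explicit functions of $\rho$. This study is the substance of the theorem, and we change it in two ways.

First, we observe that for $N\geq12$ the function $Q$ is \emph{strictly convex in the variable $\rho^{N-2}$} on the range $\rho\leq1/\sqrt3$. Its signs at three radii then give the existence, the number and the nondegeneracy of the critical points at once. In \cite{RVW} these come from the limits of the one-variable reduced energy at the endpoints, a factorization of $Q'$, a Cauchy--Schwarz argument for the monotonicity of one factor, and Rolle's theorem.

Second, we keep the term $T^2$, which is discarded in the lower bounds of \cite{RVW} for $N\geq4$, and use it to complete a square. This gives
\[
(\sqrt3\rho)^{N-2}Q=4-\mu\sigma^{N-2}-\nu\tau^{N-2}-(\sqrt3\rho)^{N-2}\,T(2-T),\qquad \mu+\nu<3,
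\]
where $\mu,\nu,\sigma,\tau$ depend on $\rho$ but not on $N$. Since $T(2-T)\leq1$, two tangent-line inequalities show that $Q>0$ for $\rho\geq1/\sqrt3$ in every dimension. This replaces an argument with two ranges of $\rho$ that requires $N\geq4$. The inequality $\mu+\nu<3$ also lets us interpolate in the exponent $N-2$ starting from $0$, so the separate estimates for $N=3$ and $N=4$ disappear.

Several ingredients are not new. The elimination of $d_0$ and $d_1$ goes back to \cite{BDP}. From \cite{RVW} we take the function $Q$, the test radius $11/20$, the positivity of the coefficients in Lemma~\ref{lem:series}, and the idea of combining convexity in the dimension with the arithmetic--geometric mean inequality. A tangent-line bound for $T^2$ is also used there, in the case $N=3$. We prove all of this material below. As in \cite{RVW}, we quote the general Lyapunov--Schmidt reduction, which holds in every dimension and carries no information on the threshold. The further results of \cite{RVW}, on other polygons and on nodal sets, are not treated here.

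Section~\ref{sec:setting} fixes the notation and recalls the reduction. Section~\ref{sec:onedim} passes from $\Psi$ to $Q$. Section~\ref{sec:k3} contains the new arguments and completes the proof of Theorem~\ref{thm:main}. The Appendix contains the lemma on power series.

\section{Setting and the reduced problem}\label{sec:setting}

\subsection{Setting}
We write $n:=N-2$ and $\|u\|:=\|\nabla u\|_{L^2(\mathcal B)}$. The Green function of the ball and its regular part are normalized as
\[
G(x,x')=|x-x'|^{-n}-H(x,x'),\qquad H(x,x')=\big(1-2\langle x,x'\rangle+|x|^2|x'|^2\big)^{-n/2}.
\]
The bubbles are the functions
\[
\mathcal U_{\delta,\xi}(x):=\alpha_N\Big(\frac{\delta}{\delta^2+|x-\xi|^2}\Big)^{n/2},\qquad\alpha_N:=(Nn)^{n/4},
\]
and $P\mathcal U_{\delta,\xi}$ is the element of $H^1_0(\mathcal B)$ with the same Laplacian. In \eqref{ansatz} we take
\[
\xi_j(\rho):=\rho\Big(\cos\tfrac{2\pi(j-1)}3,\sin\tfrac{2\pi(j-1)}3,0,\dots,0\Big),\qquad
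\mathtt d_N:=\frac{\omega_N}{\alpha_N\int_{\R^N}\mathcal U_{1,0}^{2^*-1}},\qquad
\omega_N:=\frac1{2^*}\int_{\R^N}\mathcal U_{1,0}^{2^*}.
\]
Let $\Gamma:=D_3\times O(N-2)$ be the group of orthogonal maps that preserve the triangle, and let $\mathcal H$ be the space of $\Gamma$-invariant functions in $H^1_0(\mathcal B)$. We put $\mathcal K_p:=\operatorname{span}\{\partial_{d_0}\mathcal V_\e,\partial_{d_1}\mathcal V_\e,\partial_\rho\mathcal V_\e\}\subset\mathcal H$. The solutions of \eqref{pb} are the critical points of
\[
J_\e(u):=\frac12\|u\|^2-\frac1{2^*-\e}\int_{\mathcal B}|u|^{2^*-\e}\dd x.
\]

\subsection{The reduced function}
With $z:=3\rho^2$ and $q:=1+\rho^2+\rho^4$, set
\begin{equation}\label{A}
\begin{aligned}
\beta(\rho)&:=G(0,\xi_1)=\rho^{-n}-1,\\
A(\rho)&:=H(\xi_1,\xi_1)-2G(\xi_1,\xi_2)=(1-\rho^2)^{-n}+2q^{-n/2}-2z^{-n/2}.
\end{aligned}
\end{equation}
The reduced function is
\begin{equation}\label{Psi}
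\Psi(d_0,d_1,\rho):=\frac12d_0^2+\frac32A(\rho)d_1^2+3\beta(\rho)d_0d_1-\log d_0-3\log d_1.
\end{equation}

We state the published reduction without symmetry. Let $y=(\Lambda_i,\zeta_i)_{i=0}^3$, where $\Lambda_i>0$ and the $\zeta_i\in\mathcal B$ are distinct. Put $s_0=1$, $s_1=s_2=s_3=-1$ and
\[
V_\e(y):=\sum_{i=0}^3s_iP\mathcal U_{\delta_i,\zeta_i},\qquad\delta_i^n=\mathtt d_N\,\e\,\Lambda_i^2.
\]
Let $K_y$ be the span of the partial derivatives of $V_\e$ at $y$, and let $\Pi_y^\perp$ be the orthogonal projection of $H^1_0(\mathcal B)$ onto $K_y^\perp$.

\begin{proposition}[\cite{BMP,BDP2}]\label{prop:reduction}
For small $\e>0$, the following hold uniformly for $y$ in a compact set of such configurations.
\begin{enumerate}[label=(\alph*)]
\item $\|\phi\|\leq C\|\Pi_y^\perp J_\e''(V_\e(y))\phi\|$ for all $\phi\in K_y^\perp$.
\item The equation $\Pi_y^\perp\nabla J_\e(V_\e(y)+\phi)=0$ has a solution $\varphi_\e(y)\in K_y^\perp$, of class $C^1$ in $y$, with $\|\varphi_\e(y)\|\to0$ as $\e\to0$.
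\item $V_\e(y)+\varphi_\e(y)$ solves \eqref{pb} if and only if $y$ is a critical point of $\widetilde J_\e:=J_\e(V_\e+\varphi_\e)$.
\item $\widetilde J_\e=C_\e+\omega_N\e\,(F+o(1))$ in $C^1$, where $C_\e$ does not depend on $y$ and
\[
F(y):=\frac12\sum_i\Lambda_i^2H(\zeta_i,\zeta_i)-\sum_{i<j}s_is_j\Lambda_i\Lambda_jG(\zeta_i,\zeta_j)-\sum_i\log\Lambda_i.
\]
\end{enumerate}
\end{proposition}

For (b)--(d) see \cite[Lemmas 2.1, 2.2 and Proposition 2.3]{BDP2}; we use the normalization of $G$ and $\Lambda_i$ from \cite{RVW}. Part (a) is the linear estimate on which the construction of $\varphi_\e$ rests, see \cite{MP,BMP}. We need the following standard consequence.

\begin{lemma}\label{lem:transfer}
If $p\in\mathcal M$ is a nondegenerate critical point of $\Psi$, then for small $\e$ problem \eqref{pb} has solutions
\begin{equation}\label{family}
\mathcal V_\e(p_\e)+\phi_\e\in\mathcal H,\qquad\phi_\e\in\mathcal K_{p_\e}^\perp,\quad\|\phi_\e\|\to0,\quad p_\e\to p.
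\end{equation}
Conversely, if $p\in\mathcal M$ and solutions \eqref{family} exist along a sequence $\e\to0$, then $\nabla\Psi(p)=0$.
\end{lemma}

\begin{proof}
By the H\"older and Sobolev inequalities, the maps $J_\e''$, with $\e$ small, are uniformly equicontinuous on bounded sets. Hence (a) implies that the equation in (b) has at most one solution in a small ball of $K_y^\perp$ whose radius does not depend on $\e$.

The group $\Gamma$ acts on $y$ by moving the points $\zeta_i$ and permuting the labels $1,2,3$ as it permutes the vertices of the triangle. By the uniqueness just noted, $\varphi_\e$ is equivariant, and so $\widetilde J_\e$ is invariant. Identify $p\in\mathcal M$ with the configuration $\Lambda=(d_0,d_1,d_1,d_1)$, $\zeta=(0,\xi_1(\rho),\xi_2(\rho),\xi_3(\rho))$. Then $\mathcal M$ is an open subset of the fixed point set of $\Gamma$, and on it $V_\e=\mathcal V_\e$, $\varphi_\e\in\mathcal H$ and $F=\Psi$. By symmetric criticality, critical points of $\widetilde J_\e|_{\mathcal M}$ are critical points of $\widetilde J_\e$. Averaging over $\Gamma$ maps $K_p$ onto $\mathcal K_p$, so $\mathcal K_p^\perp=\mathcal H\cap K_p^\perp$.

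A nondegenerate zero of $\nabla\Psi$ is isolated and has degree $\pm1$. By (d), $\widetilde J_\e|_{\mathcal M}$ then has critical points $p_\e\to p$, and (c) gives the solutions. Conversely, for solutions \eqref{family}, uniqueness gives $\phi_\e=\varphi_\e(p_\e)$. Thus $\nabla\widetilde J_\e(p_\e)=0$ by (c), and $\nabla\Psi(p)=0$ by (d).
\end{proof}

\section{Reduction to a one-dimensional problem}\label{sec:onedim}

\subsection{Preliminary properties}
Let $w:=\rho^n$ and $D:=w\frac{d}{dw}=\frac\rho n\frac d{d\rho}$, so that $\beta=w^{-1}-1$. From \eqref{A},
\begin{equation}\label{DA}
DA=\frac{2\rho^2}{1-\rho^2}(1-\rho^2)^{-n}-2\kappa q^{-n/2}+2z^{-n/2},\qquad\kappa:=\frac{\rho^2+2\rho^4}{q}.
\end{equation}
Since $0<\kappa<1$ and $q-z=(1-\rho^2)^2>0$, we have $DA>0$. Thus $A$ increases from $-\infty$ to $+\infty$ on $(0,1)$ and has a unique zero $\rho_0$. Define
\begin{equation}\label{Q}
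T:=-\frac{A'}{2\beta'}=\frac w2DA>0,\qquad Q:=T^2+2\beta T-A.
\end{equation}
Clearly $Q>0$ on $(0,\rho_0]$.

In terms of $t=d_0/d_1$, the equations $\partial_{d_0}\Psi=\partial_{d_1}\Psi=0$ are equivalent to
\[
t^2+2\beta t=A,\qquad d_1^2(A+\beta t)=1.
\]
They have a positive solution exactly when $\rho>\rho_0$. It is then unique, and given by
\begin{equation}\label{d}
\mathfrak t:=\sqrt{\beta^2+A}-\beta,\qquad\bd d_1:=(A+\beta\mathfrak t)^{-1/2},\qquad\bd d_0:=\mathfrak t\,\bd d_1.
\end{equation}

\subsection{Critical points and zeros of \texorpdfstring{$Q$}{Q}}

\begin{lemma}\label{lem:link}
The critical points of $\Psi$ are the points $(\bd d(\rho),\rho)$ with $Q(\rho)=0$. Such a point is nondegenerate of Morse index $1$ if $Q'(\rho)<0$, and is a nondegenerate local minimum if $Q'(\rho)>0$.
\end{lemma}

\begin{proof}
Put $f(\rho):=\Psi(\bd d(\rho),\rho)$ for $\rho>\rho_0$. Since $\nabla_d\Psi(\bd d(\rho),\rho)=0$,
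\[
f'=\partial_\rho\Psi(\bd d(\rho),\rho)=3|\beta'|\,\bd d_1^2\,(T-\mathfrak t).
\]
As $Q=(T-\mathfrak t)(T+\mathfrak t+2\beta)$, we have $f'=gQ$ with $g$ smooth and positive. This proves the first claim.

In the coordinates $(d-\bd d(\rho),\rho)$, the Hessian of $\Psi$ at a critical point is block diagonal, with blocks $D_d^2\Psi$ and $f''=gQ'$. The first block is positive definite, because in the variables $(\log d_0,\log d_1)$ its quadratic form is $2d_0^2v_0^2+6Ad_1^2v_1^2+3\beta d_0d_1(v_0+v_1)^2$, and $A,\beta>0$.
\end{proof}

\section{The case of three negative bubbles}\label{sec:k3}

Since $2\beta T=DA-2T$, we can write $Q=DA-A-T(2-T)$. By \eqref{A} and \eqref{DA}, this reads
\begin{equation}\label{key}
\boxed{\;Q=4z^{-n/2}-\mu\,(1-\rho^2)^{-n}-\nu\,q^{-n/2}-T(2-T),\;}
\end{equation}
where
\[
\mu:=\frac{1-3\rho^2}{1-\rho^2},\qquad\nu:=2(1+\kappa)>0.
\]
We will use the two inequalities
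\begin{equation}\label{two}
T(2-T)\leq1,\qquad\mu+\nu<3.
\end{equation}
The first is $(1-T)^2\geq0$. The second holds because $3-\mu=2/(1-\rho^2)$ and $(1-\rho^2)(1+\kappa)=1-3\rho^6/q<1$.

\begin{lemma}\label{lem:outer}
For every $N\geq3$, we have $Q>0$ on $[1/\sqrt3,1)$.
\end{lemma}

\begin{proof}
On this interval $\mu\leq0$ and $1\leq z\leq q$, so \eqref{two} gives $\nu q^{-n/2}<3z^{-n/2}+|\mu|$. Insert this in \eqref{key}, and apply twice the inequality $r^{-m}\geq1-m(r-1)$, valid for $r,m>0$. Since $z-1=|\mu|(1-\rho^2)$, we get
\[
Q>\big(z^{-n/2}-1\big)+|\mu|\big((1-\rho^2)^{-n}-1\big)\geq-\frac n2(z-1)+n|\mu|\rho^2=\frac n2|\mu|(3\rho^2-1)\geq0.\qedhere
\]
\end{proof}

It remains to study $\rho\leq1/\sqrt3$. Multiplying \eqref{key} by $z^{n/2}$, we obtain
\begin{equation}\label{key2}
z^{n/2}Q=4-\mu\sigma^n-\nu\tau^n-z^{n/2}\,T(2-T),\qquad\sigma:=\frac{\sqrt z}{1-\rho^2},\quad\tau:=\sqrt{\frac zq}.
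\end{equation}
Dropping the negative term in \eqref{DA} gives $T<\frac{\rho^2}{1-\rho^2}\big(\frac{\rho}{1-\rho^2}\big)^n+3^{-n/2}$. Therefore
\begin{equation}\label{Tsmall}
0<T<\frac12\Big(\frac34\Big)^5+3^{-5}<\frac18\qquad\text{if }n\geq10\text{ and }\rho\leq\frac1{\sqrt3}.
\end{equation}
The two sides of the threshold are decided by the same number,
\begin{equation}\label{number}
30.3<\Big(\frac{15}{11}\Big)^{11}<30.4.
\end{equation}

\subsection{Existence for \texorpdfstring{$N\geq13$}{N>=13}}

\begin{lemma}\label{lem:convex}
Let $n\geq10$ and $a:=3^{-n/2}$. Then $Q$ is a strictly convex function of $w=\rho^n$ on $(0,a]$, that is, for $\rho\leq1/\sqrt3$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:series}, there are $c_j\geq0$ such that, with $\lambda_j:=2j/n$,
\[
A=-\frac{2a}w+\sum_{j\geq0}c_jw^{\lambda_j},\qquad\text{and hence}\qquad T=a+\frac12\sum_{j\geq0}c_j\lambda_jw^{\lambda_j+1}.
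\]
Thus $T$ is positive and convex in $w$, and so $T^2$ is convex. For the remaining part $Q-T^2=(1-w)DA-A$, termwise differentiation gives
\[
w^2\frac{d^2}{dw^2}(Q-T^2)=\frac{8a}w+\sum_{j\geq0}c_j\lambda_jw^{\lambda_j}\big[(\lambda_j-1)^2-w\lambda_j(\lambda_j+1)\big].
\]
We have $\lambda(\lambda+1)\leq4(\lambda-1)^2+3$ for all real $\lambda$, and $w\leq a<\frac14$. Hence each bracket is at least $-3w$. The right-hand side is therefore at least $8-6(T-a)$, which is positive by \eqref{Tsmall}.
\end{proof}

\begin{proposition}\label{prop:exist}
If $N\geq13$, then $Q$ has exactly two zeros $\rho^*,\rho^{**}$ in $(0,1)$. They satisfy \eqref{radii} and $Q'(\rho^*)<0<Q'(\rho^{**})$.
\end{proposition}

\begin{proof}
At $\rho=11/20$ we have $\mu=\frac{37}{279}$ and $\sigma=\frac{220\sqrt3}{279}>\frac{15}{11}$. Since $n\geq11$, \eqref{number} gives
\[
\mu\sigma^n>\frac{37}{279}\cdot30.3>4.
\]
Hence $Q(11/20)<0$ by \eqref{key2} and \eqref{Tsmall}. On the other hand, $Q>0$ on $(0,\rho_0]$ and on $[1/\sqrt3,1)$. So $Q$ has two zeros satisfying \eqref{radii}. By Lemma~\ref{lem:convex} there are no others, and the derivative is negative at the first and positive at the second.
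\end{proof}

\subsection{Nonexistence for \texorpdfstring{$3\leq N\leq12$}{3<=N<=12}}

\begin{proposition}\label{prop:nonexist}
If $3\leq N\leq12$, then $Q>0$ on $(0,1)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:outer} we may fix $\rho<1/\sqrt3$. Then $z<1$, $\mu>0$, $\nu<3$ and
\[
\tau^2=\frac3{\rho^{-2}+1+\rho^2}<\frac9{13}<0.7,\qquad\sigma\leq\frac{1+z}{2(1-\rho^2)}=\frac32-\mu.
\]
For an integer $m\geq1$, the arithmetic--geometric mean inequality, applied to $m\mu$ and $m$ copies of $\frac32-\mu$, gives
\[
\mu\sigma^m\leq\frac1m\Big(\frac{3m}{2m+2}\Big)^{m+1}.
\]
Consequently the convex function $h(m):=\mu\sigma^m+\nu\tau^m$ satisfies
\begin{align*}
h(0)&=\mu+\nu<3,\\
h(9)&<\tfrac19\big(\tfrac{27}{20}\big)^{10}+3\,(0.7)^4<2.24+0.73<3,\\
h(10)&<\tfrac1{10}\big(\tfrac{15}{11}\big)^{11}+3\,(0.7)^5<3.04+0.51=3.55.
\end{align*}
If $n\leq9$, convexity gives $h(n)<3$, so $z^{n/2}Q>4-3-1=0$ by \eqref{key2} and \eqref{two}. If $n=10$, then $T(2-T)<\frac14$ by \eqref{Tsmall}, so $z^{n/2}Q>4-3.55-0.25>0$.
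\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Proposition~\ref{prop:exist} and Lemma~\ref{lem:link} give all the claims about $\Psi$, and Lemma~\ref{lem:transfer} gives the two families of solutions. After rescaling around $0$ and around $\xi_1$, each family converges weakly to $\mathcal U_{1,0}$ and to $-\mathcal U_{1,0}$, respectively. Hence the solutions change sign. They are distinct for small $\e$, because $|\nabla u_\e^{(1)}|^2$ and $|\nabla u_\e^{(2)}|^2$ concentrate on triangles of different radii.

(ii) By Proposition~\ref{prop:nonexist} and Lemma~\ref{lem:link}, $\Psi$ has no critical point. The second part of Lemma~\ref{lem:transfer} then excludes the solutions.
\end{proof}

\appendix
\section{A technical lemma}

The following statement and its proof are from \cite[Lemma A.1]{RVW}.

\begin{lemma}\label{lem:series}
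For $|\rho|<1$, the function $(1-\rho^2)^{-n}+2(1+\rho^2+\rho^4)^{-n/2}$ is the sum of a power series $\sum_{j\geq0}c_j\rho^{2j}$ with all $c_j\geq0$.
\end{lemma}

\begin{proof}
The binomial series $(1-r)^{-n/2}=\sum_{l\geq0}b_lr^l$ has positive coefficients. If $\theta=e^{2\pi i/3}$, then $|1-\theta^{\pm1}\rho^2|^2=1+\rho^2+\rho^4$. So the function equals
\[
\sum_{k=-1}^1\Big|\sum_{l\geq0}b_l\theta^{kl}\rho^{2l}\Big|^2=3\sum_{l\equiv m\ (\mathrm{mod}\ 3)}b_lb_m\,\rho^{2(l+m)}.\qedhere
\]
\end{proof}

\end{document}
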